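# A short proof of the Lin–Xiao theorem on modified mean curvature flow in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Xiao proved existence, uniqueness, $C^{1,1}$ regularity at infinity and convergence for the flow with speed $H-\sigma$ of star-shaped hypersurfaces in hyperbolic space. We give a short proof. We obtain the flow as a limit of flows of closed Euclidean hypersurfaces, so no approximating boundary value problem is needed. The gradient estimate for these flows amounts to completing a square, and the same square shows that the radial speed is $O(t^{-1/2})$. As a by-product, the whole flow converges uniformly for every Lipschitz initial radial graph, with no ball condition and no sign condition on $H-\sigma$.

## 1. Introduction

### The problem

Fix $\sigma\in(-1,1)$. Let $\mathbf e$ be the last coordinate vector of $\mathbb R^{n+1}$, let $h=X\cdot\mathbf e$, and let $\mathbb H^{n+1}=\{h>0\}$ with the metric $h^{-2}|dX|^2$. On the unit sphere $S$ put $y=z\cdot\mathbf e$ and $S_+=\{y>0\}$. For a function $v$ on the sphere, write in an orthonormal frame
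$$w=\sqrt{1+|\nabla v|^2},\qquad a^{ij}=\delta_{ij}-v_iv_j/w^2 .$$
The radial graph $\{e^{v(z)}z\}$ has Euclidean outer unit normal, Euclidean mean curvature and hyperbolic mean curvature
$$\nu=\frac{z-\nabla v}{w},\qquad \kappa=\frac{n-a^{ij}v_{ij}}{n e^v w},\qquad H=\nu\cdot \mathbf e-h\kappa. \tag{1}$$

As in [LX, §2.3], the *modified mean curvature flow* of radial graphs $\Sigma_t$ over $S_+$, with hyperbolic normal speed $H-\sigma$ and fixed asymptotic boundary, is the problem
$$
\begin{cases}
v_t=yw(H-\sigma)=\dfrac{y^2}{n}a^{ij}v_{ij}-y\,\mathbf e\cdot\nabla v-\sigma yw&\text{in }S_+\times(0,\infty),\\[1mm]
v(z,t)=v_0(z)&\text{if }t=0\text{ or }z\in\partial S_+ .
\end{cases}\tag{2}
$$
The asymptotic boundary is $\Gamma=\{e^{v_0(q)}q:q\in\partial S_+\}$.

If $\Gamma$ is $C^{1,1}$, let $n_P$ be its outer unit normal in $\{h=0\}$ at $P$, and put $\nu_P=\sqrt{1-\sigma^2}\,n_P+\sigma\mathbf e$. The *ball condition* asks for an $r>0$ such that $\Sigma_0$ misses all the open balls of radius $r$ centred at $P\mp r\nu_P$. Equivalently,
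$$|(X-P)\cdot\nu_P|\le \frac{|X-P|^2}{2r}\qquad\text{for all }P\in\Gamma,\ X\in\Sigma_0. \tag{B}$$

### Known results

Guan and Spruck [GS] proved existence and uniqueness of the radial graph with $H=\sigma$ and a given star-shaped asymptotic boundary. De Silva and Spruck [DS] gave a variational proof. Unterberger [U] studied the flow for $\sigma=0$.

The main theorem of Lin and Xiao [LX, Theorem 1.1] assumes that $\Gamma$ is $C^{1,1}$ and that $\Sigma_0$ is a limit of $C^{1,1}$ radial graphs $\Sigma_0^\epsilon$ with boundary $\Gamma+\epsilon\mathbf e$. These graphs are assumed to be uniformly Lipschitz and to satisfy a uniform local ball condition for all small $\epsilon\ge0$, where $\Sigma_0^0=\Sigma_0$. The conclusions are:

1. Problem (2) has a unique solution. It is continuous up to $t=0$, and for $t>0$ it is smooth inside and of parabolic class $C^{1+1,\frac12+\frac12}$ up to $\partial S_+$.
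2. Each $\Sigma_t$ is a complete radial graph. Along some sequence $t_i\to\infty$, the $\Sigma_{t_i}$ converge to the unique radial graph with $H=\sigma$ and boundary $\Gamma$, which is of class $C^\infty(S_+)\cap C^{1,1}(\overline{S_+})$.
3. If the $\Sigma_0^\epsilon$ have $H\ge\sigma$, the whole flow converges uniformly.

Allmann, Lin and Zhu [ALZ] proved long-time existence for locally Lipschitz data, by adding interior gradient and curvature estimates to the approximating flows of [LX]. They do not prove convergence, and they expect it under some condition weaker than the ball condition. Extensions to Killing graphs in warped products are given in [OLS] and [FLS].

### The result

**Theorem.** *Let $v_0$ be any Lipschitz function on $\overline{S_+}$.*

**(a)** *Problem (2) has exactly one solution $v\in C^\infty(S_+\times(0,\infty))\cap C^0(\overline{S_+}\times[0,\infty))$. Each $\Sigma_t$ is complete, and*
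$$|v|+|\nabla v|+\sqrt t\,|v_t|\le C, \tag{3}$$
*where $C$ depends only on $n$, $\sigma$ and $\|v_0\|_{C^{0,1}}$.*

**(b)** *As $t\to\infty$, $v(\cdot,t)$ converges uniformly on $\overline{S_+}$, and smoothly on compact subsets of $S_+$, to a function $v_\infty$. This is the only function in $C^2(S_+)\cap C^0(\overline{S_+})$ whose radial graph has $H=\sigma$ and boundary $\Gamma$. That graph is complete.*

**(c)** *If $\Gamma$ is $C^{1,1}$ and (B) holds, then $v\in C^{1,1}(\overline{S_+}\times[\tau,\infty))$, jointly in $(z,t)$, for every $\tau>0$. Moreover $v_\infty\in C^{1,1}(\overline{S_+})$.*

**This contains [LX, Theorem 1.1].** Their uniform Lipschitz bound makes $v_0$ Lipschitz. Their uniform local ball condition at $\epsilon=0$ concerns the balls of radii $R_1,R_2$ centred at $P-R_1\nu_P$ and $P+R_2\nu_P$. It says that, within distance $\delta$ of $P$, these balls meet $\overline{\Sigma_0}$ only at $P$, where $R_1,R_2,\delta$ are uniform in $P$. This gives (B) with $r=\min(R_1,R_2,\delta/2)$. Finally, joint $C^{1,1}$ regularity implies parabolic $C^{1+1,\frac12+\frac12}$ regularity. The bound has to depend on $\tau$, because their hypotheses do not make $v_0$ even $C^1$.

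### What is new

The proof in [LX] solves Dirichlet problems on subdomains of $S_+$ with incompatible corner data. It needs a boundary gradient estimate and two global gradient estimates, the latter taking several pages of covariant computation. It then uses an energy identity for conclusion 2 and a further evolution equation for conclusion 3.

We replace all of this by a regularization on the closed sphere and one differential inequality, (7), derived in a few lines. The statement also improves: (a) and (b) need no ball condition, (b) needs no assumption $H\ge\sigma$, and (3) gives a decay rate for the speed.

Several ingredients are borrowed. The function $G$ in §3 is, up to inversion in $S$, the test function of [LX, Theorem 5.1], which adapts [GS]. Equidistant spheres as barriers and the rescaling in §5 also come from [GS] and [LX]. Level-set equations are used as in [ES] and [CGG], and the weight $t$ in §3 is the classical Bernstein device (compare [EH]). We use no theorem from these papers.

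### Standard facts

Besides Hopf's strong maximum principle, we use only the following textbook results. Let $Q'\subset Q$ be cylinders of the form $B_\rho\times(t_0-\tau,t_0]$ with the same centre and top, with $Q'$ strictly smaller in radius and duration.

* **(E)** A strictly parabolic quasilinear scalar equation on a closed manifold, with smooth coefficients and smooth initial data, has a unique smooth solution for a short time [T, Ch. 15].
* **(S)** If $u_t=\alpha^{ij}u_{ij}+\beta^iu_i$ is uniformly parabolic in $Q$ with Hölder coefficients, then $\sup_{Q'}|D^2u|\le C\sup_Q|u|$. Here $C$ depends on $Q$, $Q'$, the ellipticity and the Hölder norms [L, Ch. IV].
* **(R)** Let $u$ be a smooth solution in $Q$ of a uniformly parabolic equation $u_t=\alpha^{ij}(x,Du)u_{ij}+\beta(x,Du)$ with smooth $\alpha,\beta$. Then each derivative of $u$ is bounded on $Q'$ in terms of $Q$, $Q'$, $\sup_Q(|u|+|Du|)$, the ellipticity and bounds for $\alpha,\beta$ and their derivatives. This is the interior Hölder gradient estimate ([LSU, Ch. VI], [L, Ch. XII]) followed by Schauder estimates.

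## 2. A flow of closed hypersurfaces

For $0\le\varepsilon\le1$ consider the equation
$$v_t=\frac{y^2+\varepsilon}{n}\,a^{ij}v_{ij}-y\,\mathbf e\cdot\nabla v-(1+\varepsilon)\sigma yw. \tag{4}$$
For $\varepsilon=0$ it is the equation in (2). For $\varepsilon>0$ it is strictly parabolic on all of $S$.

**Comparison.** Let $v,\tilde v$ solve (4) for $0<t\le T$, on $S$ or on $S_+$, and be continuous up to the parabolic boundary. Then $|v-\tilde v|$ is bounded by its maximum on that boundary. Indeed, suppose that for some $\eta>0$ the function $\pm(v-\tilde v)-\eta t$ has a maximum off that boundary. There the gradients of $v$ and $\tilde v$ agree and their Hessians are ordered. This gives the contradiction $\eta\le\pm(v-\tilde v)_t\le0$.

**The gauge function.** Put
$$U(X,t)=|X|\,e^{-v(X/|X|,\,t)} .$$
It is homogeneous of degree one in $X$. The radial graph is $\{U=1\}$, and the other level sets are its dilates. From now on $D$ and subscripts on $U$ denote Cartesian derivatives. With $z=X/|X|$ we have
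$$DU=e^{-v}(z-\nabla v),\qquad |DU|=e^{-v}w .$$
Set
$$\nu=\frac{DU}{|DU|},\qquad A=I-\nu\otimes\nu,\qquad \kappa=\frac{A^{ij}U_{ij}}{n|DU|},\qquad \xi=\nu-\sigma\mathbf e,\qquad W=\kappa X-\xi .$$
Thus $\nu$ and $\kappa$ are the normal and mean curvature of the level set through $X$. Introduce the positive semidefinite bilinear form
$$\langle X,Y\rangle=(X\cdot\mathbf e)(Y\cdot\mathbf e)+\varepsilon\,X\cdot Y .$$

At a point $X=z\in S$, formula (1) for the level set through $z$ gives $w\kappa=1-a^{ij}v_{ij}/n$. Hence
$$-wW=\tfrac1n a^{ij}v_{ij}\,z-\nabla v-\sigma w\,\mathbf e ,$$
and (4) says exactly that $v_t=-w\langle z,W\rangle$. By homogeneity, (4) is equivalent to
$$U_t=|DU|\,\langle X,W\rangle=\frac{\langle X,X\rangle}{n}A^{ij}U_{ij}-\big\langle X,\;DU-\sigma|DU|\mathbf e\big\rangle . \tag{5}$$

The sphere $|X+\sigma\mathbf e|=1$ encloses the origin, so it is the radial graph of a smooth function $v_\sigma$ on $S$. On it $\kappa=1$ and $\xi=X$, so $W=0$. Therefore $v_\sigma$ is a stationary solution of (4) for every $\varepsilon$.

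## 3. The a priori estimate

**Proposition.** *Let $0<\varepsilon\le1$. Let $v$ be a smooth solution of (4) on $S\times[0,T]$ with $|v|+|\nabla v|\le\Lambda$ at $t=0$. Then (3) holds with $C=C(\sigma,\Lambda)$.*

*Proof.* Comparison with $v_\sigma$ bounds $|v|$.

Write (5) as $U_t=F(X,DU,D^2U)$, where $F=F(X,p,m)$, and let
$$\mathcal L=\partial_t-F^{ij}\partial_{ij}-F_{p_i}\partial_i,\qquad F^{ij}=\frac{\partial F}{\partial m_{ij}}=\frac{\langle X,X\rangle}{n}A^{ij},$$
be the linearization at $U$. The matrix $(F^{ij})$ is positive semidefinite.

If $\Phi$ is homogeneous of degree zero in $X$ and $\mathcal L\Phi\le0$, then $\Phi\le\max\Phi(\cdot,0)$. Indeed, for $\eta>0$ the function $\Phi-\eta t$ attains its maximum on $(\mathbb R^{n+1}\setminus\{0\})\times[0,T]$, and at a maximum with $t>0$ we would have $\mathcal L\Phi\ge\eta$.

We have
$$\mathcal LU_k=F_{X_k},\qquad \mathcal LU_t=0,\qquad \mathcal LU=0 . \tag{6}$$
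The first two identities come from differentiating (5). The third is Euler's identity, since $F$ is homogeneous of degree one in $(p,m)$.

*The gradient.* Let $G=|DU|-\sigma\,\mathbf e\cdot DU$. At $p=DU$, the function $|p|-\sigma\,\mathbf e\cdot p$ has gradient $\xi$ and Hessian $A/|DU|$. The chain rule and (6) give
$$\mathcal LG=\xi\cdot F_X-\frac{\langle X,X\rangle}{n|DU|}\,A^{ij}A^{kl}U_{ik}U_{jl}.$$
From (5) we read off
$$\xi\cdot F_X=|DU|\big(2\kappa\langle X,\xi\rangle-\langle\xi,\xi\rangle\big).$$
The symmetric matrix $A\,D^2U\,A$ has rank at most $n$ and trace $n\kappa|DU|$, so
$$A^{ij}A^{kl}U_{ik}U_{jl}=|A\,D^2U\,A|^2\ge n\kappa^2|DU|^2 .$$
The three resulting terms form a square:
$$\boxed{\ \mathcal LG\le-|DU|\big(\kappa^2\langle X,X\rangle-2\kappa\langle X,\xi\rangle+\langle\xi,\xi\rangle\big)=-|DU|\,\langle W,W\rangle .\ } \tag{7}$$
Hence $G\le\max G(\cdot,0)$. Since $G\ge(1-|\sigma|)e^{-v}w$, this bounds $|DU|$ and $|\nabla v|$.

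*The speed.* Let $f=U_t/U=-v_t$. By (6) and $A\,DU=0$,
$$0=\mathcal L(fU)=U\,\mathcal Lf-2F^{ij}f_iU_j=U\,\mathcal Lf .$$
So $\mathcal L(f^2)=-2F^{ij}f_if_j\le0$. By (5), the Cauchy–Schwarz inequality and the bounds already proved,
$$f^2\le \frac{|DU|^2\langle X,X\rangle}{U^2}\,\langle W,W\rangle\le K\,|DU|\,\langle W,W\rangle,\qquad K=K(\sigma,\Lambda).$$
With (7), this gives $\mathcal L(tf^2+KG)\le0$. Since $G\geq 0$, we conclude that $t\,v_t^2\le K\max G(\cdot,0)$. ∎

## 4. Proof of (a) and (b)

### Construction of the solution

Extend $v_0$ to $S$ by reflection in the equator. Choose smooth functions $v_0^\varepsilon$, uniformly bounded in $C^1(S)$, that converge uniformly to $v_0$ as $\varepsilon\to0$.

By (E), equation (4) has a smooth solution $v^\varepsilon$ with initial value $v_0^\varepsilon$ on a maximal interval $[0,T)$. If $T$ were finite, the Proposition and (R) would bound all its derivatives on $[T/2,T)$, and (E) would continue it past $T$. So $T=\infty$.

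By (3), the $v^\varepsilon$ are uniformly bounded, uniformly Lipschitz in $z$ and uniformly $\frac12$-Hölder in $t$. Along a sequence $\varepsilon\to0$ they converge locally uniformly on $S\times[0,\infty)$ to a function $v$ with $v(\cdot,0)=v_0$. By (R), the convergence is smooth on compact subsets of $S_+\times(0,\infty)$. So $v$ satisfies (3) and the equation in (2) there.

Let $U^\varepsilon$ and $U=U^0$ be the gauge functions of $v^\varepsilon$ and $v$. The next lemma gives the boundary condition. It also provides the barriers for §5.

**Lemma.** *On $\{h=0\}$ the function $U$ is independent of $t$. Moreover, fix a choice of sign, let $B\not\ni0$ be a closed ball of radius $r$ centred at height $\mp\sigma r$, and put $B^+=B\cap\{h\ge0\}$. Then*
$$\max_{B^+}\,\pm U(\cdot,t)\le\max_{B^+}\,\pm U(\cdot,0)\qquad\text{for all }t\ge0 . \tag{8}$$

*Proof.* Write the centre as $c\mp\sigma r\mathbf e$ with $c\cdot\mathbf e=0$. Suppose that $t>0$ and that the restriction of $\pm U^\varepsilon(\cdot,t)$ to $B$ has a local maximum at $X$. Here either $\varepsilon>0$, or $\varepsilon=0$ and $h(X)>0$.

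Since $DU^\varepsilon\ne0$, the point $X$ lies on $\partial B$, and the outer normal of $B$ there is $\pm\nu$. Thus $X=c\pm r\xi$. The second derivative test along $\partial B$ gives $\pm\kappa\le1/r$. By (5),
$$\pm U^\varepsilon_t\le\frac{|DU^\varepsilon|}{r}\,\langle X,X\mp r\xi\rangle=\frac{|DU^\varepsilon|}{r}\,\varepsilon\,X\cdot c\le C_B\,\varepsilon . \tag{9}$$

First take $\varepsilon>0$ and $\eta>0$. By (9), the maximum of $\pm U^\varepsilon-(C_B\varepsilon+\eta)t$ on $B\times[0,T]$ is attained at $t=0$. Letting $\eta,\varepsilon\to0$ gives (8) with $B$ in place of $B^+$.

Now fix $c\ne0$ in $\{h=0\}$ and let $r\to0$. The balls $B$ contain $c$ and shrink to it, so $\pm U(c,t)\le\pm U(c,0)$ for both signs. This is the first assertion.

Finally take $\varepsilon=0$, and consider a maximum of $\pm U-\eta t$ on $B^+\times[0,T]$. If $t>0$ there, then $h>0$ is excluded by (9), and $h=0$ is excluded by the first assertion. So $t=0$, and letting $\eta\to0$ gives (8). ∎

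Thus $v$ solves (2). It is unique by comparison. Each $\Sigma_t$ is properly embedded in $\mathbb H^{n+1}$, hence complete. This proves (a).

### Convergence

There is at most one stationary solution in $C^2(S_+)\cap C^0(\overline{S_+})$ with given boundary values. Indeed, the difference of two such solutions satisfies a linear, locally uniformly elliptic equation with locally bounded coefficients and no zeroth-order term. It therefore vanishes by the strong maximum principle.

Let $t_k\to\infty$ be any sequence. By (3) and (R), a subsequence of $v(\cdot,t_k)$ converges uniformly on $\overline{S_+}$ and smoothly on compact subsets of $S_+$. The limit equals $v_0$ on $\partial S_+$. It is stationary, that is, $H=\sigma$, because $|v_t|\le Ct^{-1/2}$.

By uniqueness the limit does not depend on the sequence, so the whole flow converges. The limit graph is properly embedded, hence complete. This proves (b).

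## 5. Proof of (c)

**Step 1: (B) holds for every $\Sigma_t$.** Decrease $r$ so that the closures of the balls in (B) avoid the origin. Intersect each open ball with $\{h\ge0\}$. The resulting sets are convex and miss $\overline{\Sigma_0}$, so $U(\cdot,0)-1$ has a constant sign on each.

For small $s>0$, the ball centred at $P\mp r\nu_P$ contains $P\mp s\,n_P$. So $U(\cdot,0)<1$ on the first set and $U(\cdot,0)>1$ on the second. The centres have heights $\mp\sigma r$, so (8) gives $U\le1$ on the first set and $U\ge1$ on the second, for all $t$. Since $U$ increases strictly along rays from the origin, $\Sigma_t$ misses both open balls.

**Step 2: $U$ is quadratically close to a linear function.** Let $q\in\partial S_+$, and put
$$P=\frac{q}{U(q,0)}\in\Gamma,\qquad \ell_P(X)=\frac{X\cdot\nu_P}{P\cdot\nu_P}.$$
The denominator $P\cdot\nu_P=\sqrt{1-\sigma^2}\,P\cdot n_P$ has a positive lower bound, because $\Gamma$ is a Lipschitz radial graph.

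Let $h(X)>0$ and $\frac12\le|X|\le\frac32$. The point $X'=X/U(X,t)$ lies on $\Sigma_t$. By (3) and $U(q,t)=U(q,0)$, it satisfies $|X'-P|\le C|X-q|$. By Step 1,
$$|U(X,t)-\ell_P(X)|=U(X,t)\,\frac{|(X'-P)\cdot\nu_P|}{P\cdot\nu_P}\le C|X-q|^2 . \tag{10}$$

**Step 3: rescaling.** Homogeneity gives $D^2U\,X=0$. So for $\varepsilon=0$ we may write (5) as
$$U_t=\frac{h^2}{n}M^{ij}U_{ij}-h\,b(DU),\qquad M=A+\frac{X\otimes X}{|X|^2},\qquad b(p)=p\cdot\mathbf e-\sigma|p| .$$
The matrix $M$ is uniformly positive definite, because the kernel of $A$ is spanned by $\nu$ and $\nu\cdot X/|X|=1/w$ is bounded below. For $\frac12\le|X|\le\frac32$, the pair $(X,DU)$ thus stays in a fixed compact set near which $M$ and $b$ are smooth and $M>0$. Their values elsewhere play no role, and may be modified when applying (R).

Fix $\tau>0$ and $z\in S_+$, and let $y=z\cdot\mathbf e$. Choose $q\in\partial S_+$ with $|z-q|\le2y$, and let $P$ be as in Step 2. For $|Y|\le\frac12$ define
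$$u(Y,t)=\frac{U(z+yY,t)-U(q,0)}{y},\qquad \psi(Y,t)=\frac{U(z+yY,t)-\ell_P(z+yY)}{y^2}.$$
By (3), the boundary condition and (10), we have $|u|+|Du|+|\psi|\le C$, independently of $z$ and $t$.

With $\theta=1+Y\cdot\mathbf e\in[\frac12,\frac32]$, and $M$ evaluated at $(z+yY,Du)$,
$$u_t=\frac{\theta^2}{n}M^{ij}u_{ij}-\theta\,b(Du).$$
By (R), each derivative of $u$ is bounded for $|Y|\le\frac14$ and $t\ge\tau/2$, independently of $z$. In particular $U_t=yu_t$, $DU_t=Du_t$ and $U_{tt}=yu_{tt}$ are bounded on $S_+\times[\tau,\infty)$.

Since $\nu_P\cdot\mathbf e=\sigma$, we have $b(D\ell_P)=0$. Therefore
$$b(DU)=\beta\cdot(DU-D\ell_P),\qquad \beta=\mathbf e-\sigma\,\frac{DU+D\ell_P}{|DU|+|D\ell_P|}.$$
So $\psi$ solves the linear equation
$$\psi_t=\frac{\theta^2}{n}M^{ij}\psi_{ij}-\theta\,\beta\cdot D\psi .$$
By the bounds on $u$, its coefficients are uniformly Hölder for $|Y|\le\frac14$ and $t\ge\tau/2$. Now (S) gives
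$$|D^2U(z,t)|=|D^2\psi(0,t)|\le C(\tau)\qquad\text{for }t\ge\tau .$$

Hence all first and second derivatives of $v=-\log U|_{S_+}$ in $(z,t)$ are bounded on $S_+\times[\tau,\infty)$. Since $S_+$ is geodesically convex, $v\in C^{1,1}(\overline{S_+}\times[\tau,\infty))$. The bound on $\nabla^2v$ for $t\ge1$ passes to $v_\infty$ by (b). This proves (c) and completes the proof of the Theorem. ∎

**Remark.** If $\Gamma$ is $C^{1,1}$, then $v_\infty\in C^{1,1}(\overline{S_+})$ even when (B) fails. Since $v_\infty$ depends only on $\Gamma$, it suffices to find one initial graph with boundary $\Gamma$ that satisfies (B).

Let $g$ be the gauge function of $\Gamma$ in $\mathbb R^n$, which is $C^{1,1}$ away from the origin, and let $\lambda=\sigma/\sqrt{1-\sigma^2}$. For small $h/|x|$ put
$$U_0(x,h)=g(x)+\lambda h\,|Dg(x)| ,$$
and extend $-\log U_0$ to a Lipschitz function on $\overline{S_+}$. Since $\ell_P(x,h)=Dg(P)\cdot x+\lambda h|Dg(P)|$, we have $U_0-\ell_P=O(|X-P|^2)$ uniformly in $P$. On $\{U_0=1\}$ this is (B). Together with (a) and (b), this also proves the second main result of Lin and Xiao, [LX, Theorem 1.2].
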